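\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\aw}{\mathfrak{aw}(n)}
\newcommand{\saw}{\mathfrak{saw}(n)}
\newcommand{\Uq}{{\rm U}_q(\mathfrak{sl}_2)}
\newcommand{\Mod}{{\rm Mod}_{n+1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\gb}{\overline\gamma}
\newcommand{\Cb}{\overline C}
\allowdisplaybreaks

\title{The Higher-Rank Askey--Wilson Algebra, Its Mapping Class Group Action and Its Special Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
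\maketitle

\begin{abstract}
Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy defined the higher-rank Askey--Wilson algebra $\aw$ and constructed an action of the braid group on $n+1$ strands on it. We present $\aw$ in terms of simple closed curves and deduce that this action is a faithful action of the mapping class group of the $(n+1)$-punctured sphere. We then determine, for every $n$, the kernel of the surjection from $\aw$ onto the Kauffman bracket skein algebra or, for generic $q$, onto the algebra of intermediate Casimir elements in $\Uq^{\otimes n}$. It is generated by $\binom{n+1}{4}$ explicit central elements, and by no smaller set. For generic $q$ and $n\geq4$, the previously known family of central elements does not suffice: the quotient by this family is the direct product of the skein algebra with an explicit finite number of copies of the ground field.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 16T10; 20F36; 57K31; 81R12

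\section{Introduction}

The Askey--Wilson algebra $\mathfrak{aw}(3)$ goes back to Zhedanov~\cite{Zh}. It is realised by the intermediate Casimir elements of $\Uq^{\otimes3}$, and by curves in the Kauffman bracket skein algebra of the four-punctured sphere~\cite{BP}. In both realisations one central element becomes zero, and no further relation appears. Cooke and Lacabanne~\cite{CL} showed that, for generic $q$, the two realisations agree in any rank: the intermediate Casimir elements of $\Uq^{\otimes n}$ generate the skein algebra of the $(n+1)$-punctured sphere. This algebra is called the special Askey--Wilson algebra $\saw$.

Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy~\cite{CFPR} introduced an algebra $\aw$ with a short list of defining relations, which surjects onto $\saw$. Their main theorem is that the braid group on $n+1$ strands acts on $\aw$; another proof was given by Wang and Yang~\cite{WY}. They also found central elements $\omega_S$, indexed by the subsets $S$ of $\{1,\dots,n\}$ with $|S|\geq3$, which vanish in $\saw$. Three questions are raised in~\cite{CFPR}. Is the action of the braid group on $n$ strands, modulo its centre, faithful? Is $\saw$ a quotient of $\aw$ by central elements? Are the $\omega_S$ enough for this? The first answer was known for $n=3$~\cite{Ter}, the second for $n\leq4$~\cite{CFPR}, and the third for $n=3$.

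Two other results are close to these questions. In the classical limit, the centraliser of $\mathfrak{sl}_2$ is the quotient of the higher-rank Racah algebra by $\binom n3+\binom n4$ central elements~\cite{CGPV}. On the topological side, a presentation of $\mathfrak{saw}(4)$ is given in~\cite{CL}. For any $n$, Chen~\cite{Ch} proved that relations of degree at most six suffice between the curves around at most three punctures, and he reports there an explicit presentation obtained in a sequel. These presentations do not identify the kernel of the map from $\aw$ to $\saw$.

In this paper, we answer the three questions for all $n$. We first show that $\aw$ is the algebra generated by all simple closed curves, subject only to the skein relations for pairs of curves crossing at most twice. It follows that the braid group action is a faithful action of the mapping class group, see Theorem~\ref{th:faithful}. Our main result, Theorem~\ref{th:main}, is that
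\[
\saw\cong\aw\big/\big(\omega_{ijk},\ \xi_{ijkl}\big),
\]
where $\xi_{ijkl}$ is an explicit central element attached to four indices. This uses $\binom n3+\binom n4=\binom{n+1}4$ relations, as in the classical limit, and we prove that this number is minimal. These results hold whenever $q^4\neq1$, roots of unity included. The third question has a negative answer, which we make exact in Theorem~\ref{th:omega}: for generic $q$,
\[
\aw/(\omega_S)\cong\saw\times\mathbb C(q)^{N},\qquad N=2^n\Big(2^n-n-1-\binom{n+1}3\Big).
\]

The proofs use no computer. We reduce the kernel to pairs of curves crossing four times by surgery and induction on the number of crossings, a classical device for curves on surfaces. The failure of the skein relation for such a pair is then controlled by applying associativity to three curves crossing pairwise twice. The element $\xi_{1234}$ comes from the crossing relation of~\cite{CL}, and its centrality for $n=4$ is among the checks reported in~\cite{CFPR}. The sixteen additional points for $n=4$ are the exceptional trace functions which Luo~\cite{Luo} discovered for ${\rm SL}_2$ characters; his example suggested the negative answer.

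Some problems remain open. We do not determine the full automorphism group of $\aw$, nor a linear basis of the kernel. The description of $\aw/(\omega_S)$ leaves out the values of $q$ with $q^2+q^{-2}\in\{0,1\}$.

\medskip
{\bf Organisation.} Section~\ref{sec:def} recalls what we need from~\cite{CFPR}. The presentation by curves and the faithfulness are in Section~\ref{sec:mcg}. The central elements are constructed in Section~\ref{sec:cas}. The main theorem is proved in Section~\ref{sec:main}, and the quotient by the $\omega_S$ is computed in Section~\ref{sec:omega}.

\section{The Askey--Wilson algebra $\aw$}\label{sec:def}

We fix $n\geq3$. The ground field $\Bbbk$ is either $\mathbb C(q)$, or $\mathbb C$ with $q\neq0$ and $q^4\neq1$. We set
\[
[2]=q+q^{-1},\qquad \kappa=q^2+q^{-2},\qquad [A,B]_q=\frac{qAB-q^{-1}BA}{q-q^{-1}} .
\]
The union of disjoint sets is written by juxtaposition, and we omit the braces of singletons.

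\subsection{Definition}

\begin{defi}[{\cite[Definition 2.4]{CFPR}}]
The algebra $\aw$ has one generator $C_I$ for each non-empty interval $I\subset\{1,\dots,n\}$. For intervals $I_1$, $I_2$ separated by a non-empty interval $H$, put
\begin{equation}\label{eq:hole}
C_{I_1,I_2}=-[C_{I_1H},C_{HI_2}]_q+C_{I_1}C_{I_2}+C_HC_{I_1HI_2}.
\end{equation}
The relations are $[C_I,C_J]=0$ for $I$, $J$ disjoint or nested, and
\begin{align}
C_{I_1I_2}&=-[C_{I_2I_3},C_{I_1,I_3}]_q+C_{I_1}C_{I_2}+C_{I_3}C_{I_1I_2I_3},\label{eq:rel3}\\
C_{I_1,I_4}&=-[C_{I_1,I_3},C_{I_3I_4}]_q+C_{I_1}C_{I_4}+C_{I_3}C_{I_1,I_3I_4},\label{eq:rel4}
\end{align}
for consecutive intervals $I_1,I_2,\dots$ listed in increasing or in decreasing order.
\end{defi}

Iterating~\eqref{eq:hole} attaches two elements to any subset $S$ of $\{1,\dots,n\}$ \cite[Lemma 2.13]{CFPR}. We write $C_S$ when the intervals of $S$ are listed in increasing order, and $\Cb_S$ for the decreasing order. We set $C_\varnothing=1$.

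\subsection{Known properties}

\begin{theo}[{\cite[Theorem 3.8, Propositions 3.4, 3.6 and 3.9]{CFPR}}]\label{th:known}
There are automorphisms $r_0,\dots,r_{n-1}$ of $\aw$, satisfying the braid relations, such that for $i\geq1$
\begin{equation}\label{eq:r}
r_i(C_{[i+1,k]})=C_{\{i\}\cup[i+2,k]},\quad r_i(C_{[j,i]})=\Cb_{[j,i-1]\cup\{i+1\}},\quad r_0(C_{[1,k]})=\Cb_{\{1\}\cup[k+1,n]},
\end{equation}
the other generators being fixed. Moreover:
\begin{itemize}
\item[(a)] Let $i\geq1$ and $i\notin S$. If $i+1\notin S$, then $r_i$ fixes $C_S$. Otherwise $r_i(C_S)=C_{S'}$ and $r_i^{-1}(\Cb_S)=\Cb_{S'}$, where $S'$ is $S$ with $i+1$ replaced by $i$.
\item[(b)] We have $(r_1\cdots r_{n-1})^n={\rm Id}$ and $r_{n-1}\cdots r_1r_0^2r_1\cdots r_{n-1}={\rm Id}$.
\end{itemize}
\end{theo}

For non-empty subsets $I<J<K$, the Casimir element of~\cite[Section 5]{CFPR} is
\begin{align*}
\Omega_{I,J,K}={}&qC_{IJ}C_{JK}C_{IK}+\frac{q^2C_{IJ}^2+q^{-2}C_{JK}^2+q^2C_{IK}^2+C_{IJK}^2+C_I^2+C_J^2+C_K^2-1}{[2]}\\
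&-qC_{IJ}(C_IC_J+C_KC_{IJK})-q^{-1}C_{JK}(C_JC_K+C_IC_{IJK})\\
&-qC_{IK}(C_IC_K+C_JC_{IJK})+[2]C_IC_JC_KC_{IJK}.
\end{align*}
If $S=I_1I_2I_3$ with $I_1<I_2<I_3$ non-empty, then $\omega_S=\sum(-1)^{|S|-|IJK|}\Omega_{I,J,K}$, the sum being over non-empty $I\subset I_1$, $J\subset I_2$, $K\subset I_3$. In particular $\omega_{ijk}=\Omega_{i,j,k}$. The $\omega_S$ and the $\Omega_{I,J,K}$ span the same space, and it is stable under $r_1,\dots,r_{n-1}$ \cite[Propositions 5.4 and 5.7]{CFPR}.

\section{Mapping class group action as automorphisms on $\aw$}\label{sec:mcg}

\subsection{Definition of elements $C_\gamma$}

We place the punctures $P=\{0,1,\dots,n\}$ on the circle $\mathbb R\cup\{\infty\}$ of the Riemann sphere, with $0$ at $\infty$ and $i\geq1$ at the point $i$. A \emph{curve} is a simple closed curve avoiding $P$. It is \emph{trivial} if one of its sides contains no puncture. For $S\subset P$, let $\gamma_S$ be the boundary of a thin neighbourhood of a star in the lower half-plane with leaves $S$. Define $\gb_S$ in the same way with the upper half-plane. Up to isotopy, $\gb_S=\gamma_{P\setminus S}$.

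Let $\Mod$ be the group of orientation-preserving mapping classes of the sphere which preserve~$P$. It is generated by the half twists $\sigma_0,\dots,\sigma_{n-1}$, where $\sigma_i$ exchanges $i$ and $i+1$, the puncture $i+1$ passing below. By a \emph{braid} we mean an element of the braid group on $\sigma_1,\dots,\sigma_{n-1}$. Braids act on curves, and on $\aw$ through $\sigma_i\mapsto r_i$.

\begin{lemm}
There is a unique braid-equivariant family of elements $C_\gamma\in\aw$, indexed by isotopy classes of curves, such that $C_{\gamma_S}=C_S$ and $C_{\gb_S}=\Cb_S$ for all $S\subset\{1,\dots,n\}$.
\end{lemm}
\begin{proof}
A non-trivial curve lies in the orbit of exactly one $\gamma_{[1,k]}$. A braid fixing $\gamma_{[1,k]}$ is the product of a braid inside the curve and a braid in which the inside moves as one strand. So the stabiliser is generated by the $\sigma_i$ with $i\neq k$ and, if $k<n$, by the full twist $(\sigma_1\cdots\sigma_k)^{k+1}$. The former fix $C_{[1,k]}$ by~\eqref{eq:r}. The latter fixes it by~\eqref{eq:r} if $k=1$, and by Theorem~\ref{th:known}(b) for $\mathfrak{aw}(k+1)$ otherwise. Hence $C_{b\gamma_{[1,k]}}=b(C_{[1,k]})$ is well defined.

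With the notation of Theorem~\ref{th:known}(a), we have $\sigma_i\gamma_S=\gamma_{S'}$ and $\sigma_i^{-1}\gb_S=\gb_{S'}$. Such moves take any $S$ to $[1,|S|]$, which gives the stated values.
\end{proof}

From now on we write $C_S=C_{\gamma_S}$ for every $S\subset P$.

\subsection{Presentation by curves}

A \emph{multicurve} is a possibly empty disjoint union of non-trivial curves. The algebra $\saw$ is the Kauffman bracket skein algebra of the punctured sphere. It has the isotopy classes of multicurves as a basis~\cite{SW}. The product is computed by the \emph{state sum}: stack the factors, replace each crossing by $q^{1/2}$ times its positive smoothing plus $q^{-1/2}$ times its negative smoothing, and replace trivial curves by $-[2]$. Two curves on a sphere cross an even number of times, so only integer powers of $q$ occur.

Two curves $\alpha$, $\beta$ crossing twice cut the sphere into four lunes, with boundaries $\lambda_1,\dots,\lambda_4$ in cyclic order. Their four smoothings are $\lambda_1\cup\lambda_3$, $\lambda_2\cup\lambda_4$ and two curves $\mu_+$, $\mu_-$, where $\mu_+$ is positive at both crossings when $\alpha$ lies above $\beta$. We fix the convention so that $\mu_+=\gamma_{13}$ for $(\alpha,\beta)=(\gamma_{12},\gamma_{23})$.

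\begin{prop}\label{pr:curves}
The algebra $\aw$ is presented by the generators $C_\gamma$ and the following relations: $C_\gamma=1$ for $\gamma$ trivial, $C_\alpha C_\beta=C_\beta C_\alpha$ for $\alpha$, $\beta$ disjoint, and
\begin{equation}\label{eq:two}
C_\alpha C_\beta=C_{\lambda_1}C_{\lambda_3}+C_{\lambda_2}C_{\lambda_4}-\frac{qC_{\mu_+}+q^{-1}C_{\mu_-}}{[2]}
\end{equation}
for $\alpha$, $\beta$ crossing twice. In this presentation, $r_a(C_\gamma)=C_{\sigma_a\gamma}$ for $a=0,\dots,n-1$.
\end{prop}
\begin{proof}
We first check the relations in $\aw$. A braid carries two disjoint non-trivial curves to $\gamma_I$, $\gamma_J$, with $I$, $J$ disjoint or nested intervals, so they commute. If the lune bounded by $\lambda_2$, say, has no puncture, then $\mu_\pm$ are isotopic to $\lambda_4$, and $\alpha$, $\beta$ are isotopic to $\lambda_1$, $\lambda_3$ in some order. Then~\eqref{eq:two} is a commutation relation. If no lune is empty, a braid carries $(\alpha,\beta)$ to $(\gamma_{IJ},\gamma_{JK})$ for consecutive intervals $I<J<K$. Then~\eqref{eq:two} is the formula for $qC_{I,K}+q^{-1}C_{K,I}$ given by~\eqref{eq:hole}.

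Let $\mathcal U$ be the algebra with the stated presentation. Let $X$, $Y$, $Z$ be sets of punctures lying in three disjoint arcs, met in this cyclic order along the circle. Relation~\eqref{eq:two} for $\gamma_{XY}$ and $\gamma_{YZ}$, taken in both orders, gives in $\mathcal U$
\begin{equation}\label{eq:convex}
C_{XZ}=-[C_{XY},C_{YZ}]_q+C_XC_Z+C_YC_{XYZ}.
\end{equation}
The same holds for the curves $\gb$ with the opposite cyclic order. Formulas~\eqref{eq:hole}, \eqref{eq:rel3} and~\eqref{eq:rel4} are the cases $(X,Y,Z)=(I_1,H,I_2)$, $(I_2,I_3,I_1)$ and $(I_1,I_3,I_4)$. So $C_I\mapsto C_{\gamma_I}$ defines a morphism $\psi\colon\aw\to\mathcal U$.

The curves $\sigma_a\gamma_I$ are given by the right-hand sides of~\eqref{eq:r}; for $a=0$, use $\gamma_{\{0\}\cup[2,k]}=\gb_{\{1\}\cup[k+1,n]}$. Thus $\psi r_a=\sigma_a\psi$. It follows that $\psi$ sends $C_\gamma$ to the generator of the same name, so $\psi$ is inverse to the natural map $\mathcal U\to\aw$.
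\end{proof}

The relations of Proposition~\ref{pr:curves} are state sums. We obtain a surjective $\Mod$-equivariant morphism
\[
\pi\colon\aw\to\saw,\qquad C_\gamma\mapsto-\gamma/[2],\qquad\text{with kernel }\cK .
\]

\subsection{Kernel of the braid group action}

\begin{theo}\label{th:faithful}
The map $\sigma_a\mapsto r_a$ is an injective morphism from $\Mod$ to the automorphism group of $\aw$. Consequently, the braid relations and the two relations of Theorem~\ref{th:known}(b) are a complete set of relations between $r_0,\dots,r_{n-1}$. The group generated by $r_1,\dots,r_{n-1}$ is the braid group on $n$ strands modulo its centre.
\end{theo}
\begin{proof}
The morphism exists by Proposition~\ref{pr:curves}. Applying $\pi$ shows that distinct non-trivial curves give distinct elements $C_\gamma$. So a mapping class acting trivially fixes every puncture and every curve $\gamma_{\{i,i+1\}}$. It then fixes each segment from $i$ to $i+1$ up to isotopy. These segments cut the sphere into a disc, and the mapping class is trivial by the Alexander method \cite[Section 2.3]{FM}.

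The group $\Mod$ is the quotient of the braid group on $n+1$ strands by the full twist and by $w=\sigma_0\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_0$ \cite[Theorem 4.5]{Bi}. The full twist equals $w(\sigma_1\cdots\sigma_{n-1})^n$, and $w$ is conjugate to $\sigma_{n-1}\cdots\sigma_0\sigma_0\cdots\sigma_{n-1}$. This gives the second claim. The last claim is the usual description of the stabiliser of a puncture \cite[Chapter 9]{FM}.
\end{proof}

\section{Casimir elements}\label{sec:cas}

\subsection{Defects}

Let $\cV\subset\aw$ be the span of the products $C_{\gamma_1}\cdots C_{\gamma_k}$ over all multicurves $\gamma_1\cup\dots\cup\gamma_k$. The map $\pi$ is bijective on $\cV$, so $\aw=\cV\oplus\cK$. We call the projection $d\colon\aw\to\cK$ the \emph{defect}. It is $\Mod$-equivariant, and $d(C_\alpha C_\beta)$ is $C_\alpha C_\beta$ minus its state sum, written in $\cV$.

\begin{lemm}\label{le:resolve}
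Let $\cJ\subset\cK$ be an ideal and $N\geq2$ an even integer. Assume that $C_\alpha C_\beta\in\cV+\cJ$ whenever $\alpha$, $\beta$ cross at most $N$ times. Then $C_{\gamma_1}\cdots C_{\gamma_k}\in\cV+\cJ$ if the curves have at most $N$ crossings in total, or $N+2$ crossings not all between the same two curves.
\end{lemm}
\begin{proof}
Choose crossing curves $\gamma_i$, $\gamma_j$ with $|j-i|$ minimal. The curves listed between them are disjoint from both, so we can make the two factors adjacent. They cross at most $N$ times, so their product is congruent to its state sum modulo $\cJ$. This removes at least two crossings, and we conclude by induction.
\end{proof}

By~\eqref{eq:two}, the lemma applies with $\cJ=0$ and $N=2$. We use this case without further mention.

\subsection{Curves crossing four times}

Consider a graph in the sphere whose vertices are disjoint closed discs and whose edges are disjoint arcs. The discs may contain punctures, but their boundaries and the edges avoid $P$. To obtain the \emph{medial diagram}, thicken each edge to a narrow band, take the boundary, and let the two sides of each band cross once. As in the classical dictionary between link diagrams and plane graphs, smoothing a crossing either deletes the edge or contracts it. Contracting merges the two end discs along the band.

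If $\alpha$ and $\beta$ cross four times, the arcs of $\alpha$ on the two sides of $\beta$ form the two non-crossing matchings of four points. So the complement consists of four bigons and two quadrilaterals, and $\alpha\cup\beta$ is the medial diagram of a $4$-cycle whose vertices are the bigons.

\begin{lemm}\label{le:tetra}
If $\alpha\cup\beta$ is the medial diagram of a $4$-cycle, then $d(C_\alpha C_\beta)=d(C_\beta C_\alpha)$, and this element depends only on the unordered set of the four vertex discs.
\end{lemm}
\begin{proof}
Let $T$ be a tetrahedral graph in which one face contains no puncture. Its medial diagram consists of three curves $z_1$, $z_2$, $z_3$, placed like three great circles. For $\{i,j,k\}=\{1,2,3\}$, the curves $z_i$ and $z_j$ cross on two opposite edges. Deleting these edges turns $z_i\cup z_j$ into a curve $u_k$, and $u_k\cup z_k$ is the medial diagram of one of the three $4$-cycles of $T$.

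Expand $C_{z_i}C_{z_j}$ by~\eqref{eq:two} and multiply by $C_{z_k}$ on either side. Each disconnected smoothing consists of two curves crossing $z_k$ twice, so it contributes to $\cV$. Contracting both edges gives a curve whose four bigons with $z_k$ are the faces of $T$. One of these bigons can be removed, so this term also contributes to $\cV$. There remains $C_{u_k}$, with coefficient $-q^{\pm1}/[2]$. A rotation of order three of the tetrahedron shows that the exponent is the same for $(z_i,z_j)$ and $(z_j,z_k)$. Computing $d(C_{z_i}C_{z_j}C_{z_k})$ in two ways gives
\[
d(C_{u_k}C_{z_k})=d(C_{z_i}C_{u_i})\qquad\text{for all }i\neq k .
\]
Hence the six defects attached to the three $4$-cycles of $T$ are equal.

Any $4$-cycle $G$, with vertices $B_1,\dots,B_4$, lies in such a $T$: add a diagonal in each face, one of them running close to the path $B_1B_4B_3$. This proves the first claim. Suppose that $G'$ is obtained from $G$ by pushing the edge $B_1B_2$ across a puncture. We can use the same diagonals for $G$ and $G'$. The two tetrahedra then share the $4$-cycle omitting $B_1B_2$ and $B_3B_4$, so $G$ and $G'$ have the same defect.

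We may therefore forget the punctures outside the discs and regard the discs as four marked points. The mapping class group of the sphere with these marked points is transitive on $4$-cycles, and is generated by the half twists along the edges of $G$. Such a half twist sends $G$ to another $4$-cycle of a tetrahedron containing $G$. So any two $4$-cycles are linked by a chain of tetrahedra, and have the same defect.
\end{proof}

We denote this defect by $\xi(B_1,B_2,B_3,B_4)$. It is zero if one of the discs contains no puncture, since the corresponding bigon can then be removed.

\subsection{Dependence on the discs}

For a disc $X$, we write $C_X$ for the element attached to its boundary. We write $DX$ for two discs merged along a band.

\begin{lemm}\label{le:five}
Let $D$, $X$, $Y$, $Z$, $W$ be disjoint discs. The element $\xi(DX,Y,Z,W)$ does not depend on the band joining $D$ to $X$, and
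\begin{equation}\label{eq:A}
\xi(DX,Y,Z,W)-C_X\,\xi(D,Y,Z,W)=\xi(DY,X,Z,W)-C_Y\,\xi(D,X,Z,W).
\end{equation}
\end{lemm}
\begin{proof}
We first prove~\eqref{eq:A} when the two bands are disjoint. Complete them to a complete bipartite graph joining $D$, $W$ to $X$, $Y$, $Z$. Its medial diagram consists of three curves $z_X$, $z_Y$, $z_Z$ crossing pairwise twice, where $z_Y$ and $z_Z$ cross on the two edges at $X$.

Expand $C_{z_Y}C_{z_Z}$ by~\eqref{eq:two} and multiply by $C_{z_X}$ on either side. Contracting both edges gives two curves crossing $z_X$ twice each, which contributes to $\cV$. Deleting both edges isolates $X$ and leaves a $4$-cycle. Contracting exactly one edge merges $X$ with $D$ or with $W$. So, for some sign $\epsilon$, the defect is
\[
F_X(\epsilon)=C_X\,\xi(D,Y,Z,W)-\frac{q^{\epsilon}\,\xi(DX,Y,Z,W)+q^{-\epsilon}\,\xi(D,Y,Z,WX)}{[2]} .
\]
By the rotation permuting $X$, $Y$, $Z$ cyclically, expanding $C_{z_Z}C_{z_X}$ gives the analogous expression $F_Y(\epsilon)$, with the same sign. Associativity of $C_{z_Y}C_{z_Z}C_{z_X}$ gives $F_X(\epsilon)=F_Y(\epsilon)$. The reversed product gives $F_X(-\epsilon)=F_Y(-\epsilon)$. Now~\eqref{eq:A} follows from
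\[
\frac{q^{\epsilon}F_X(\epsilon)-q^{-\epsilon}F_X(-\epsilon)}{q^{\epsilon}-q^{-\epsilon}}=C_X\,\xi(D,Y,Z,W)-\xi(DX,Y,Z,W).
\]

Any two bands from $D$ to $X$ are isotopic in the annulus between these discs. So they are related by steps, each of which pushes the band across one puncture or one of $Y$, $Z$, $W$. In such a step, one of these three discs, say $Y$, can be joined to $D$ by a band disjoint from both the old and the new band. The right-hand side of~\eqref{eq:A} is then the same before and after the step.
\end{proof}

\begin{prop}\label{pr:sets}
The element $\xi(B_1,B_2,B_3,B_4)$ depends only on the four sets $B_k\cap P$.
\end{prop}
\begin{proof}
We may assume that these sets are non-empty. Two systems of discs with the same sets differ by a pure mapping class, so we must show that $\xi$ is fixed by the pure mapping class group. This subgroup is normal. We may therefore assume that the $B_k$ are thin neighbourhoods of disjoint stars in the lower half-plane, or small discs around single punctures. The pure group is generated by the Dehn twists about the curves $\gb_{\{i,j\}}$. Let $t$ be such a twist, and let $c$ be the upper semicircle from $i$ to $j$.

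Call a puncture \emph{attached} if it lies in some $B_k$ together with another puncture. If neither $i$ nor $j$ is attached, $t$ fixes the four discs. Otherwise, say that $i\in B_1$ is attached, and write $B_1=DX$, where $X$ is a small disc around $i$. There are three cases.
\begin{itemize}
\item If $j$ is not attached, then $t$ changes only the band from $D$ to $X$, and Lemma~\ref{le:five} applies.
\item If $j\in B_1$, we may replace this band by $c$, by Lemma~\ref{le:five}. The four discs are then fixed by~$t$.
\item If $j$ is attached and lies in another disc, say $B_2$, apply~\eqref{eq:A} with $Y=B_3$ and a band from $D$ to $Y$ avoiding $c$. The twist fixes $C_X$ and $C_Y$. In the three other terms $\xi$ of~\eqref{eq:A}, the puncture $i$ is not attached. They are fixed by the first case, with $i$ and $j$ exchanged.\qedhere
\end{itemize}
\end{proof}

From now on, the arguments of $\xi$ are disjoint subsets of $P$. Relation~\eqref{eq:A} holds for any choice of disjoint discs around the sets $X$ and $Y$. Subtracting the same relation with $D$ and $W$ exchanged gives
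\begin{equation}\label{eq:B}
\xi(DX,Y,Z,W)-\xi(D,Y,Z,WX)=\xi(DY,X,Z,W)-\xi(D,X,Z,WY).
\end{equation}

\subsection{Explicit formula}

Suppose that $B_1,\dots,B_4$ lie in four disjoint arcs, met in this order along the circle. The curves $\gamma_{B_2B_4}$ and $\gamma_{B_1B_3}$ form the medial diagram of a $4$-cycle with one empty face. The sixteen states are indexed by the sets of contracted edges. Contracting $B_1B_2$ or $B_3B_4$ contributes $q$, and contracting one of the other two edges contributes $q^{-1}$. A state with $m$ components has the additional factor $(-[2])^{m-2}$. Abbreviating $B_k$ to $k$ in the subscripts, we get
\begin{align}
\xi(B_1,B_2,B_3,B_4)={}&C_{24}C_{13}-q^2C_{12}C_{34}-q^{-2}C_{23}C_{14}+C_{1234}\nonumber\\
&-C_1C_{234}-C_2C_{134}-C_3C_{124}-C_4C_{123}-[2]^2C_1C_2C_3C_4\nonumber\\
&+[2]q\,(C_1C_2C_{34}+C_3C_4C_{12})+[2]q^{-1}(C_2C_3C_{14}+C_1C_4C_{23}).\label{eq:xi}
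\end{align}

\begin{defi}
For $1\leq i<j<k<l\leq n$, we set $\xi_{ijkl}=\xi(i,j,k,l)$. It is the right-hand side of~\eqref{eq:xi} with the indices $1,2,3,4$ replaced by $i,j,k,l$.
\end{defi}

\begin{lemm}\label{le:Omega}
For non-empty subsets $I<J<K$ of $\{1,\dots,n\}$, we have
\[
\xi(I,J,K,P\setminus IJK)=-[2]\,\Omega_{I,J,K}.
\]
\end{lemm}
\begin{proof}
By Theorem~\ref{th:known}(a) and equivariance, we may assume that $IJK=[1,m]$. Take $B_4=P\setminus IJK$ in~\eqref{eq:xi}. Then $C_{24}=\Cb_{IK}$, $C_{34}=C_{IJ}$, $C_{14}=C_{JK}$, $C_4=C_{IJK}$ and $C_{1234}=1$, while $C_{234}$, $C_{134}$, $C_{124}$ are $C_I$, $C_J$, $C_K$. The result follows by substituting
\[
[2]C_{IJ}C_{JK}=[2](C_IC_K+C_JC_{IJK})-qC_{IK}-q^{-1}\Cb_{IK}
\]
in the first term of $\Omega_{I,J,K}$.
\end{proof}

\subsection{Centrality}

\begin{prop}\label{pr:central}
Every element $\xi(B_1,B_2,B_3,B_4)$ is central in $\aw$. Moreover, if $X$, $Y$, $B_2$, $B_3$, $B_4$ are disjoint, then
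\begin{equation}\label{eq:C}
C_{XY}\,\xi(X,B_2,B_3,B_4)=C_X\,\xi(XY,B_2,B_3,B_4)-\xi(Y,B_2,B_3,B_4),
\end{equation}
where $C_{XY}$ and $C_X$ come from any two nested discs containing exactly the punctures $XY$ and $X$.
\end{prop}
\begin{proof}
Let $\gamma$ be a curve and $g=C_\gamma$. We show that $g$ commutes with $\xi=\xi(B_1,B_2,B_3,B_4)$, the sets $B_k$ being non-empty. Say that a set is \emph{split} if it meets both sides of $\gamma$.

Assume first that no $B_k$ is split. Choose a side of $\gamma$ containing at most two of these sets, and let $Y$ be the set of the other punctures on this side. If it contains none of them, the $4$-cycle can be drawn away from $\gamma$, and we are done. In the two other cases, we use a mapping class and Proposition~\ref{pr:sets} to arrange the sets as consecutive arcs of the circle. We then write~\eqref{eq:xi} as $\xi=ba-v$, with $a=C_{B_1B_3}$, $b=C_{B_2B_4}$ and $v\in\cV$.

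\emph{Case 1: one set $X=B_1$.} Take the order $Y,X,B_2,B_3,B_4$, with $\gamma=\gamma_{YX}$. Each term of $v$ crosses $\gamma$ at most twice, so $gv$ and $vg$ lie in $\cV$. Since $g\xi$ and $\xi g$ lie in $\cK$, and $g$ commutes with $b$, we have $g\xi=d(bga)$ and $\xi g=d(bag)$. By~\eqref{eq:two}, both $ga$ and $ag$ have the form
\[
C_YC_{B_3}+C_XC_{XYB_3}-\frac{q^{\pm1}C_\mu+q^{\mp1}C_{\mu'}}{[2]} .
\]
Each of $\mu$, $\mu'$ crosses $\gamma_{B_2B_4}$ four times, with bigons containing $Y$, $B_2$, $B_3$, $B_4$. By Proposition~\ref{pr:sets}, both $g\xi$ and $\xi g$ are equal to the right-hand side of~\eqref{eq:C}. This also proves~\eqref{eq:C}.

\emph{Case 2: two sets $B_1$, $B_2$.} Take the order $B_1,Y,B_2,B_3,B_4$, with $\gamma=\gamma_{B_1YB_2}$. Each term of $v$ crosses $\gamma$ at most four times, and each of its components at most twice. So $[g,v]\in\cV$. Next,
\[
[g,ba]=(1-q^{-2})\big([g,b]_q\,a-b\,[a,g]_q\big),
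\]
and~\eqref{eq:convex} gives
\begin{align*}
[g,b]_q&=-C_{B_1YB_4}+C_{B_1Y}C_{B_4}+C_{B_2}C_{B_1YB_2B_4},\\
[a,g]_q&=-C_{YB_2B_3}+C_{B_3}C_{YB_2}+C_{B_1}C_{B_1YB_2B_3}.
\end{align*}
Two curves $\gamma_S$, $\gamma_{S'}$ can be drawn with at most two crossings when $S'\setminus S$ lies in an arc disjoint from $S$. So each term of $[g,b]_q\,a$ and of $b\,[a,g]_q$ has at most two crossings. Hence $[g,\xi]\in\cV\cap\cK=0$.

We finish by induction on the number $m$ of split sets. If $1\leq m\leq3$, let $Y$ be one of the sets which is not split. Write a split set as $DX$, with $D$ on the same side as $Y$ and $X$ on the other side. Choose the discs around $X$ and $Y$ disjoint from $\gamma$. Then~\eqref{eq:A} expresses $\xi$ through terms with $m-1$ split sets, with coefficients commuting with $g$. If $m=4$, write one set as $DX$, with $D$ and $X$ on opposite sides. In each of the three other terms of~\eqref{eq:B}, one argument is $D$ or $X$, so at most three sets are split.
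\end{proof}

\begin{rema}
For $n=4$, Lemma~\ref{le:Omega}, relation~\eqref{eq:B} and Proposition~\ref{pr:central} give the statement of \cite[Proposition 5.2]{CFPR}. It was obtained there by computer, and a conceptual proof was asked for.
\end{rema}

\section{Connections with the skein algebra and $\Uq^{\otimes n}$}\label{sec:main}

\subsection{Reduction to four crossings}

\begin{prop}\label{pr:four}
The ideal $\cK$ is generated by the elements $\xi(B_1,B_2,B_3,B_4)$.
\end{prop}
\begin{proof}
Let $\cJ\subset\cK$ be the ideal which they generate. We prove that $C_\alpha C_\beta\in\cV+\cJ$ by induction on the number $N$ of crossings. Lemma~\ref{le:resolve} will then give $\aw=\cV+\cJ$, hence $\cJ=\cK$. The claim holds for $N\leq4$, so let $N\geq6$.

Let $p_1$, $p_2$, $p_3$ be three consecutive crossings along $\alpha$. Orient $\beta$ so that they occur in this cyclic order, and write $p^-$ and $p^+$ for points of $\beta$ just before and just after $p$. The arc $p_1p_2$ of $\alpha$ has a close parallel copy $e$ joining $p_1^-$ to $p_2^+$. The arc $p_2p_3$ has a close parallel copy $e'$ joining $p_2^-$ to $p_3^+$. The arcs $e$ and $e'$ avoid $\alpha$ and lie on opposite sides of $\beta$.

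The points $p_1^-$, $p_2^-$, $p_2^+$, $p_3^+$ cut $\beta$ into successive arcs $s_1,s_2,s_3,s_4$, where $s_2$ contains the single crossing $p_2$. Each union $s_i\cup s_{i+1}$ is closed up by $e$ or $e'$, so it crosses $\alpha$ an even number of times. Therefore each $s_i$ crosses $\alpha$ an odd number of times.

Shrinking $e$ and $e'$ to points turns $\beta$ into two curves, $x=s_1\cup s_3$ and $y=s_2\cup s_4$, which cross at these two points. The four smoothings of $x\cup y$ are:
\begin{itemize}
\item the curve $\beta$;
\item the result of surgery on $\beta$ along $e$, and the result of surgery along $e'$. Each consists of two disjoint curves which both cross $\alpha$, with $N$ crossings in total;
\item the curve $\beta'$ obtained by surgery along both arcs. It runs from $p_1$ to $p_1^-$, along $e$, and then from $p_2^+$ to $p_2$. This path and the arc $p_1p_2$ of $\alpha$ bound a bigon without punctures. So $\beta'$ is isotopic to a curve crossing $\alpha$ at most $N-2$ times.
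\end{itemize}
By the induction hypothesis and Lemma~\ref{le:resolve}, the last three smoothings give elements of $\cV+\cJ$ after multiplication by $C_\alpha$. So~\eqref{eq:two} shows that $C_\alpha C_xC_y$ and $C_\alpha C_yC_x$ are congruent to non-zero multiples of $C_\alpha C_\beta$ modulo $\cV+\cJ$.

Each of $x$, $y$ crosses $\alpha$ at least twice, and together they cross it $N\geq6$ times. So one of them, say $x$, crosses $\alpha$ at least four and at most $N-2$ times. By induction, we can replace $C_\alpha C_x$ by its state sum modulo $\cJ$. Each state crosses $y$ at most $(N-4)+2$ times. Hence $C_\alpha C_xC_y\in\cV+\cJ$ by Lemma~\ref{le:resolve}, which ends the induction.
\end{proof}

\begin{rema}
If the generators are rescaled by $-[2]$, this proof only inverts $q$. So, over any commutative ring, the skein algebra of a punctured sphere is presented by the curves and the state sums of pairs crossing at most four times.
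\end{rema}

\subsection{Presentation of the special Askey--Wilson algebra}

For $p\in P$, take commuting variables $c_i$ with $i\in P\setminus\{p\}$, and put $c_S=\prod_{i\in S}c_i$. Relation~\eqref{eq:two} shows that there is a morphism
\[
\chi_p\colon\aw\to\Bbbk[c_i: i\neq p],\qquad C_\gamma\mapsto c_S,
\]
where $S$ is the set of punctures on the side of $\gamma$ not containing $p$. Let $M=P\setminus B_1B_2B_3B_4$. Substituting in~\eqref{eq:xi} gives
\begin{equation}\label{eq:chi}
\chi_p\big(\xi(B_1,B_2,B_3,B_4)\big)=
\begin{cases}
0&\text{if }p\in M,\\
c_M\big(1-c_{B_1}^2\big)\big(1-c_{B_2}^2\big)\big(1-c_{B_3}^2\big)&\text{if }p\in B_4 .
\end{cases}
\end{equation}
By equivariance, this holds wherever the sets lie on the circle.

\begin{theo}\label{th:main}
The kernel of $\pi\colon\aw\to\saw$ is generated by the $\binom{n+1}4$ central elements
\begin{equation}\label{eq:gens}
\omega_{ijk}\quad(1\leq i<j<k\leq n),\qquad \xi_{ijkl}\quad(1\leq i<j<k<l\leq n).
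\end{equation}
It cannot be generated, as a two-sided ideal, by fewer elements.
\end{theo}
\begin{proof}
These elements are central and lie in $\cK$, by Lemma~\ref{le:Omega} and Proposition~\ref{pr:central}. Let $\cJ$ be the ideal which they generate.

Fix $1\leq i<j<k\leq n$ and put $P'=P\setminus\{i,j,k\}$. Let $\mathcal Z$ be the collection of subsets $X\subset P'$ such that $\xi(X,i,j,k)\in\cJ$. It contains $P'$, by Lemma~\ref{le:Omega}, and all singletons of $P'$ other than $\{0\}$. By~\eqref{eq:C}, if $X\subset X'$ both belong to $\mathcal Z$, then so does $X'\setminus X$. Removing elements from $P'$ one at a time, we see that $\mathcal Z$ contains every subset containing $0$. It then contains their complements in $P'$, so it contains every subset.

We now prove that $\xi(B_1,B_2,B_3,B_4)\in\cJ$ by induction on $|B_1B_2B_3B_4|$. We may assume that the sets are non-empty and that $0\notin B_1B_2B_3$. By~\eqref{eq:A} and the induction hypothesis,
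\[
\xi(DX,Y,Z,W)\equiv\xi(X,DY,Z,W)\pmod\cJ
\]
for non-empty $X$ and $Y$. So we can move all but one element of each of $B_1$, $B_2$, $B_3$ into $B_4$. This reduces us to the previous paragraph. Thus $\cJ=\cK$ by Proposition~\ref{pr:four}.

For the minimality, let $\mathfrak m$ be the kernel of the character $C_\gamma\mapsto1$. If $\cK$ has $r$ generators, then $\cK/(\mathfrak m\cK+\cK\mathfrak m)$ has dimension at most $r$. So it suffices to show that the elements~\eqref{eq:gens} are linearly independent in this quotient.

Let $\mathfrak n$ be the ideal generated by the $c_i-1$. We have $\chi_p(\mathfrak m)\subset\mathfrak n$, and $\chi_p(\cK)\subset\mathfrak n^3$ by~\eqref{eq:chi}. Hence $\chi_p$ sends $\mathfrak m\cK+\cK\mathfrak m$ into $\mathfrak n^4$. Consider a linear combination of the elements~\eqref{eq:gens} which lies in $\mathfrak m\cK+\cK\mathfrak m$. The map $\chi_0$ kills every $\xi_{ijkl}$. Modulo $\mathfrak n^4$, it sends $\omega_{ijk}$ to a non-zero multiple of $(c_i-1)(c_j-1)(c_k-1)$. So no $\omega_{ijk}$ occurs in the combination. Likewise, for $p\geq1$, the map $\chi_p$ kills the $\xi_{ijkl}$ not involving $p$, and sends the others to linearly independent cubic terms. So no $\xi_{ijkl}$ occurs either.
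\end{proof}

For $\Bbbk=\mathbb C(q)$, let $\varphi\colon\aw\to\Uq^{\otimes n}$ be the morphism of \cite[Section 6]{CFPR}, which sends $C_I$ to the normalised intermediate Casimir element. By \cite[Theorem 1.1]{CL}, the image of $\varphi$ is isomorphic to the skein algebra, with $\varphi(C_I)$ corresponding to $-\gamma_I/[2]$. This gives the following consequence.

\begin{coro}
For $\Bbbk=\mathbb C(q)$, the algebra generated by the intermediate Casimir elements of $\Uq^{\otimes n}$ is presented by the defining relations of $\aw$ together with $\omega_{ijk}=0$ and $\xi_{ijkl}=0$.
\end{coro}

\begin{exam}
Let $W=P\setminus\{1,2,3,4\}$. Apply~\eqref{eq:A} with $(D,X,Y)=(2,1,W)$, and then~\eqref{eq:C} with $(X,Y)=(1,W)$. We find
\[
\omega_{1234}=\big(C_1^2-1\big)\,\omega_{234}+\frac{C_1C_{234}+C_{1234}}{[2]}\,\xi_{1234}.
\]
So $\omega_{1234}$ and $\xi_{1234}$ differ by a factor which equals $2/[2]$ at the character $C_\gamma\mapsto1$, but which is not invertible.
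\end{exam}

\begin{rema}
Formula~\eqref{eq:chi} gives $\chi_0(\omega_S)=[2]^{-1}\prod_{i\in S}(c_i^2-1)$. So the $\omega_S$ are linearly independent, whereas in the Racah algebra the natural candidates with five or six indices vanish~\cite{CGPV}. Also, for $n\geq4$, relation~\eqref{eq:C} with $(X,Y)=(4,W)$ shows that $C_{123}\,\xi_{1234}$ is central. Hence $[C_{123},C_{34}]\,\xi_{1234}=0$. The first factor is non-zero under $\pi$ and the second under $\chi_1$, so $\aw$ is not a domain.
\end{rema}

\section{Quotient by the central elements $\omega_S$}\label{sec:omega}

\subsection{Characters with values $\pm1$}

Let $f$ be a function on the subsets of $P$, with $f(\varnothing)=1$ and $f(S)=f(P\setminus S)$. Send $C_\gamma$ to $f(S)$, where $S$ is the set of punctures on one side of $\gamma$. By Proposition~\ref{pr:curves}, this defines a character of $\aw$ if and only if
\begin{equation}\label{eq:char}
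f(XY)f(YZ)+f(XZ)=f(X)f(Z)+f(Y)f(XYZ)\qquad\text{for all disjoint }X,Y,Z .
\end{equation}

\begin{lemm}\label{le:signs}
The characters of this form with values $\pm1$ are the functions
\[
f(S)=(-1)^{\binom{|S\cap T|}2}\prod_{p\in S}\epsilon_p ,
\]
where $T\subset P$ is empty or has odd size at least $3$, and the signs $\epsilon_p$ satisfy $f(P)=1$. They vanish on all the $\omega_S$. If $\kappa\neq0$, such a character vanishes on $\cK$ if and only if $|T|\leq3$.
\end{lemm}
\begin{proof}
For disjoint $X$, $Y$, put $h(X,Y)=f(XY)f(X)f(Y)$. The four terms of~\eqref{eq:char} are signs, so their product is $1$. This says that $h(X,YZ)=h(X,Y)h(X,Z)$. Relation~\eqref{eq:char} then becomes
\[
\big(1-h(X,Z)\big)\big(1-h(X,Y)h(Y,Z)\big)=0 .
\]
Join two punctures $p$, $p'$ when $h(p,p')=-1$. Taking singletons, we see that each component of this graph is complete. Edges $pp'$ and $ss'$ in two different components would violate the relation for $(X,Y,Z)=(ps,s',p')$. So the graph is the complete graph on a set $T$, with $|T|\neq1$, together with isolated points. This gives the formula for $f$, with $\epsilon_p=f(p)$. The condition $f(S)=f(P\setminus S)$ means that $f(P)=1$ and that $T$ is empty or has odd size. Conversely, these functions satisfy the displayed relation, since $h(X,Y)=(-1)^{|X\cap T||Y\cap T|}$.

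Each term of~\eqref{eq:xi} has exactly one factor involving a given $B_k$. If $|B_1\cap T|$ is even, it follows that $f(\xi(B_1,B_2,B_3,B_4))=f(B_1)f(\xi(\varnothing,B_2,B_3,B_4))=0$. If all four $|B_k\cap T|$ are odd, then~\eqref{eq:xi} gives
\begin{equation}\label{eq:value}
f\big(\xi(B_1,B_2,B_3,B_4)\big)=\big(6-\kappa-3[2]^2\big)\prod_kf(B_k)=-4\kappa\prod_kf(B_k).
\end{equation}
Four such sets exist exactly when $|T|\geq5$, and they never cover $P$ because $|T|$ is odd. We conclude by Lemma~\ref{le:Omega} and Proposition~\ref{pr:four}.
\end{proof}

For $n=4$ and $T=P$, the functions $2f$ are the sixteen exceptional trace functions of~\cite{Luo}. The lemma already shows that the $\omega_S$ do not generate $\cK$ when $n\geq4$ and $\kappa\neq0$.

\subsection{Structure of the quotient}

\begin{theo}\label{th:omega}
Assume that $q^2+q^{-2}\notin\{0,1\}$. Then
\[
\aw/(\omega_S)\cong\saw\times\Bbbk^N,\qquad N=2^n\Big(2^n-n-1-\binom{n+1}3\Big).
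\]
The $N$ additional factors are the characters of Lemma~\ref{le:signs} with $|T|\geq5$.
\end{theo}
\begin{proof}
We work in $A=\aw/(\omega_S)$. The span of the $\omega_S$ is stable under braids. So, by Lemma~\ref{le:Omega}, the element $\xi$ vanishes in $A$ whenever its arguments cover $P$.

\emph{Step 1: five blocks.} Let $B_1,\dots,B_5$ be a partition of $P$ into non-empty blocks, enclosed in disjoint discs. Let $\xi_a$ be the element $\xi$ of the four blocks other than $B_a$. Let $C_a$ be attached to the disc around $B_a$, and $C_{ab}$ to two discs merged along any band. Relations~\eqref{eq:C} and~\eqref{eq:A} give
\[
\xi_a=-C_{ab}\,\xi_b,\qquad C_a\xi_a=C_b\xi_b .
\]
So the five central elements $\xi_a$ have the same annihilator. Modulo this ideal, $C_{ab}$ is central and independent of the band, and
\[
C_{ab}^2=1,\qquad C_{ab}C_{bc}=-C_{ac},\qquad C_b=-C_aC_{ab}.
\]
In particular, $t=C_a^2$ does not depend on $a$. Relation~\eqref{eq:two} gives $C_aC_c=-C_bC_{de}$ for $\{a,b,c,d,e\}=\{1,\dots,5\}$, and squaring gives $t^2=t$. Formula~\eqref{eq:xi} now yields
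\[
0=\xi(B_1,B_2,B_3,B_4B_5)=1-\kappa-3t+[2]^2t^2=(1-\kappa)(1-t).
\]
Hence $t=1$, $C_{ab}=-C_aC_b$ and $C_1C_2C_3C_4C_5=1$. The computation~\eqref{eq:value} then gives $\xi_a=-4\kappa C_a$ modulo the annihilator. Therefore $\xi_a^3=16\kappa^2\xi_a$ in $A$.

The finitely many central elements $\xi$ are thus roots of a polynomial with three distinct roots in $\Bbbk$. So $A$ is a finite product of algebras, in each of which every $\xi$ is a scalar in $\{0,\pm4\kappa\}$. The factor in which they all vanish is $\saw$. Let $E$ be another non-zero factor.

\emph{Step 2: $E=\Bbbk$.} By Theorem~\ref{th:main}, some $\xi_{ijkl}$ is non-zero in $E$. So the relations of Step~1 hold in $E$ for the blocks $i,j,k,l,M$, where $M$ is the rest of $P$. In particular, each curve not splitting $M$ gives $\pm1$. Any other curve splits $M$ as $XY$. Up to renaming, one of its sides is $X$, $iX$ or $ijX$. For suitable auxiliary curves, relations~\eqref{eq:A}, \eqref{eq:C} and~\eqref{eq:convex} give
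\begin{align*}
C_X\,\xi_{ijkl}&=\xi(iX,j,k,l)-\xi(ij,X,k,l)+C_j\,\xi(i,X,k,l),\\
C_{iX}\,\xi_{ijkl}&=C_i\,\xi(iX,j,k,l)-\xi(X,j,k,l),\\
C_{ijX}&=-[C_{kX},C_{ijk}]_q+C_XC_{ij}+C_kC_{lY}.
\end{align*}
So every $C_\gamma$ is an integer in $E$, and this integer depends only on the partition of $P$ defined by $\gamma$. Thus $E=\Bbbk$, and $E$ is given by an integer-valued solution $f$ of~\eqref{eq:char}.

\emph{Step 3: $f$ takes the values $\pm1$.} Multiplying $f(S)$ by $\prod_{p\in S}\epsilon_p$, for signs whose product is $1$, preserves~\eqref{eq:char}. So we may assume that $f$ is $1$ on the five blocks and $-1$ on the unions of two blocks. Relation~\eqref{eq:char} for $(X,Y,i)$ reads $f(iX)+f(iY)=f(X)-f(Y)$. Exchanging $X$ and $Y$, we get $f(X)=f(Y)=:u$ and $f(iY)=-f(iX)$. The relation for $(X,i,Y)$ then reads $u^2+f(iX)^2=2$, so both integers are $\pm1$. The relations for $(ij,X,Y)$ and $(X,ij,Y)$ show that $f(ijX)$ and $f(ijY)$ have sum $-2u$ and product $1$. So both are equal to $-u$.

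By Lemma~\ref{le:signs}, the factors $E$ are therefore exactly the characters with $|T|\geq5$. There are $2^n-(n+1)-\binom{n+1}3$ subsets of $P$ of odd size at least $5$, and $2^n$ choices of signs for each.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} Birman J.S., \emph{Braids, links, and mapping class groups}, Ann. of Math. Stud., Vol.~82, Princeton University Press, 1974.

\bibitem{BP} Bullock D., Przytycki J.H., Multiplicative structure of Kauffman bracket skein module quantizations, \emph{Proc. Amer. Math. Soc.} \textbf{128} (2000), 923--931, arXiv:math/9902117.

\bibitem{Ch} Chen H., On skein algebras of planar surfaces, arXiv:2206.07856.

\bibitem{CL} Cooke J., Lacabanne A., Higher rank Askey--Wilson algebras as skein algebras, arXiv:2205.04414.

\bibitem{CFPR} Cramp\'e N., Frappat L., Poulain d'Andecy L., Ragoucy E., The higher-rank Askey--Wilson algebra and its braid group automorphisms, \emph{SIGMA} \textbf{19} (2023), 077, arXiv:2303.17677.

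\bibitem{CGPV} Cramp\'e N., Gaboriaud J., Poulain d'Andecy L., Vinet L., Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series, arXiv:2105.01086.

\bibitem{FM} Farb B., Margalit D., \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Luo} Luo F., Characters of ${\rm SL}(2)$ representations of groups, \emph{J. Differential Geom.} \textbf{53} (1999), 575--626, arXiv:math/9905138.

\bibitem{SW} Sikora A.S., Westbury B.W., Confluence theory for graphs, \emph{Algebr. Geom. Topol.} \textbf{7} (2007), 439--478.

\bibitem{Ter} Terwilliger P., The universal Askey--Wilson algebra, \emph{SIGMA} \textbf{7} (2011), 069.

\bibitem{WY} Wang W., Yang S., On the higher-rank Askey--Wilson algebras, \emph{SIGMA} \textbf{20} (2024), 115, arXiv:2407.10404.

\bibitem{Zh} Zhedanov A.S., ``Hidden symmetry'' of Askey--Wilson polynomials, \emph{Theoret. and Math. Phys.} \textbf{89} (1991), 1146--1157.

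\end{thebibliography}
\end{document}
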